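\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\W}{\mathcal W}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Tw}{\operatorname{Tw}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Hom}{\operatorname{Hom}}

\title[Non-representability of Viterbo restriction]{Family Floer cohomology and the non-representability of Viterbo restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gao extended the Viterbo restriction functor beyond strongly exact Lagrangians by enlarging its target. We show that, for general orientation data, some enlargement is unavoidable. In every dimension $2n\ge16$ we construct an inclusion of Liouville domains whose Viterbo bimodule is not representable by twisted complexes, or by their direct summands. This gives a negative answer, in that generality, to a question of Ganatra, Pardon and Shende. We also obtain a Liouville domain whose wrapped Fukaya category vanishes but becomes non-zero after stabilization. The examples use integer coefficients and a non-zero background class.
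\end{abstract}

\maketitle

\section{Introduction}

\subsection{Restriction to a Liouville sub-domain}

Let $U\subset M$ be an inclusion of Liouville domains. Abouzaid and Seidel \cite{AS} defined a functor to $\W(U)$ on the objects of $\W(M)$ that are strongly exact with respect to $U$. The main theorem of Gao \cite{Gao} drops strong exactness at the cost of a larger target. His functor, which he identifies with that of the graph correspondence, takes values in Lagrangians of $U$ equipped with Maurer--Cartan elements. Such a pair is not a twisted complex in any evident way. The natural strengthening of his theorem would be a restriction functor $\W(M)\to\Tw\W(U)$ for every inclusion.

Ganatra, Pardon and Shende, following a proposal of Sylvan, made this precise in \cite[\S8.3]{GPS2}. They consider the functors
\[
\W(U)\xrightarrow{\ \imath_U\ }\W(\widehat M\times\mathbb C_{\mathrm{Re}\ge0},\mathfrak c_U)\xleftarrow{\ \imath_M\ }\W(M),
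\]
where $\mathfrak c_U$ is the core of $U$, and form the \emph{Viterbo bimodule}
\[
\mathcal V(K,L)=\hom(\imath_UK,\imath_ML).
\]
They ask whether it is representable, possibly by twisted complexes, and prove that it is when $U$ is Weinstein. Sylvan \cite{Sy} compared the resulting functor with that of \cite{AS}. In the Weinstein setting, Li, Nadler and Shende \cite{LNS} identified its microlocal counterpart with a Lagrangian correspondence, and Hu and Shende \cite{HS} checked compatibility with composition. As is noted in \cite{HS}, this functor has been available only under a weak Weinstein hypothesis.

\subsection{The failure of representability}

We work over $\Z$, with grading and orientation data as in \cite[\S5.3]{GPS3}. Thus a background class $b\in H^2(M;\Z/2)$ is fixed. Objects are embedded exact cylindrical Lagrangians with a grading and a Pin structure relative to $b$; we call them \emph{branes}.

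\begin{theorem}\label{main}
For every $n\ge8$ there are a graded Liouville domain $M$ of dimension $2n$ with a background class, a Liouville sub-domain $U\subset M$, and a brane $L\in\W(M)$, such that the $\W(U)$-module $\mathcal V(-,L)$ is not perfect. In particular, no functor $\W(M)\to\Perf\W(U)$ represents the Viterbo bimodule. Moreover, $M$ is obtained from $U$ by attaching a single Morse--Bott Weinstein handle.
\end{theorem}

Changing the sign of the Liouville form gives an example for the bimodule of opposite variance. The building block of $U$ is a domain $B$ which has no non-zero objects, although restriction to it is non-zero.

\begin{theorem}\label{second}
There is a Liouville sub-domain $B\subset U$ such that:
\begin{enumerate}[label=(\roman*)]
\item $\W(B)=0$;
\item the image of $L$ in $\W(\widehat M\times\mathbb C_{\mathrm{Re}\ge0},\mathfrak c_B)$ is non-zero;
\item $\W(\widehat B\times T^*D^3)\ne0$.
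\end{enumerate}
\end{theorem}

\begin{remark}
The proof uses $b\ne0$ in an essential way, and it detects $L$ only modulo $2$. It does not decide the question for $b=0$, which is the convention of \cite{Gao}, or over a field of characteristic different from $2$.
\end{remark}

\subsection{Family Floer cohomology}

The domain $B$ is built from the units of a number field, like the examples of Massot, Niederkr\"uger and Wendl \cite{MNW}. It has two boundary components and is fibred by Lagrangian tori. Floer cohomology with these tori turns a brane $K$ into a twisted sheaf on the base, as in the work of Fukaya \cite{Fu} and Abouzaid \cite{Ab2}. An extension argument of Hartogs--Levi type shows that such a sheaf vanishes in characteristic zero. We deduce that a connected brane cannot reach both ends, and this topological conclusion forces vanishing in characteristic $2$ as well. A brane of $M$ escapes the argument, because one of the two ends has been capped.

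Several ideas come from elsewhere. The splitting of Floer theory along a disconnected boundary appears in \cite{CLMM}. Constraining an object through the cohomology of its embedded representative is suggested by Ganatra \cite{Ga}. Our use of commuting Hamiltonians follows Entov and Polterovich \cite{EP}, and bounds on spectral invariants are related to vanishing in \cite{BK,Go}.

\subsection{Structure of the paper}

Section 2 proves the statements about twisted sheaves. Section 3 constructs $B$, $U$, $M$ and $L$. Section 4 defines the Floer sheaf of a brane, and Section 5 proves that it vanishes. Section 6 deduces the two theorems.

\section{Preliminaries in algebra}

\subsection{Convergent series}

Let $\Bbbk$ be a field and $N\subset\R^n$ a lattice. For $\xi\in\R^n\setminus0$, let $\OO_\xi$ be the ring of formal sums $\sum_{m\in N}a_mz^m$ over $\Bbbk$ whose support satisfies
\[
\langle\xi,m\rangle\ge\delta|m|-C\quad\text{for some }\delta,C>0.
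\]
These rings are the stalks of a sheaf $\OO$, which is pulled back from the unit sphere. A section over a connected open set is a single series, and such sections form an integral domain.

If $\langle\xi,\cdot\rangle$ attains its minimum only once on the support of a series, that series is a unit of $\OO_\xi$. Hence a non-zero section is locally a unit outside finitely many \emph{rational hyperplanes} $m^\perp$, $m\in N\setminus0$.

\subsection{An affine manifold}\label{affine}

Fix $n\ge8$ and a totally real number field $F$ of degree $n$ whose only subfields are $\mathbb Q$ and $F$, for instance one with Galois group $S_n$. Let $N\subset\R^n$ be its ring of integers, embedded by the real places. Units then act by diagonal matrices. Put
\[
\Omega=(\R^3\setminus0)\times(\R^{n-4}\setminus0)\times\R.
\]
By Dirichlet's theorem there are two totally positive units whose logarithms are positive multiples of vectors $a_1,a_2$ as close as we like to
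\[
(1,1,1;0,\dots,0;-3),\qquad(0,0,0;1,\dots,1;4-n).
\]
They generate a group $\Gamma\cong\Z^2$. Write $e^t$ for the diagonal matrix $\exp(t_1a_1+t_2a_2)$.

For $\xi\in\Omega$, the logarithms of the norms of the first two blocks of $e^t\xi$ define a map of $t\in\R^2$ whose Jacobian is uniformly close to the identity. This map is therefore a diffeomorphism. It follows that $(t,u_1,u_2,s)\mapsto e^t(u_1,u_2,s)$ identifies $\R^2\times S^2\times S^{n-5}\times\R$ with $\Omega$, and that
\[
P=\Omega/\Gamma\cong T^2\times S^2\times S^{n-5}\times\R_s .
\]
The radial vector field $Z$ descends to $P$. Since $Zt_1$ and $Zt_2$ are close to $1$, we have $Zs=\kappa s$ with $\kappa$ uniformly close to $n$.

Let $b$ be the $\Z/2$-gerbe on $P$ pulled back from the non-trivial one on $S^2$. A \emph{twisted sheaf} assigns an $\OO$-module to each open subset of $P$ with a trivialization of $b$, compatibly with restriction. Changing the trivialization by a double cover tensors the module with the associated sign local system. We call a twisted sheaf \emph{of finite type} if it is locally the total cohomology of a bounded complex of free $\OO$-modules of finite rank.

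\subsection{Local freeness}

We use the following case of Schmidt's theorem on norm form equations \cite{Sch}. For $F$ as above, a subgroup of $N$ of rank less than $n$ contains only finitely many elements of norm $1$.

\begin{proposition}\label{free}
A twisted sheaf of finite type on $P$ is locally free.
\end{proposition}

\begin{proof}
Let $\Sigma\subset P$ be the closed set near whose points the sheaf is not locally free. It is invariant under the flow of $Z$, because $\OO$ is constant along rays. Over the fraction field, a local presentation can be put in normal form by a change of bases. That change is invertible over $\OO$ wherever finitely many non-zero series are units. So $\Sigma$ is locally contained in finitely many rational hyperplanes.

Suppose $\Sigma\ne\emptyset$. Flowing backwards, we find a point of $\Sigma$ in the compact set $\{s=0\}$. Lift it to $\xi\in\Omega$. There are $r_j\to\infty$ and distinct $\gamma_j\in\Gamma$ such that the points $r_j\gamma_j\xi$ lie in a compact subset of $\Omega$. They lie over $\Sigma$, so infinitely many of them belong to one rational hyperplane $m^\perp$. Hence $\{x\in N:\langle\xi,xm\rangle=0\}$ contains infinitely many $\gamma_j$. This subgroup has rank less than $n$, which contradicts Schmidt's theorem.
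\end{proof}

\subsection{Vanishing away from characteristic two}

\begin{proposition}\label{hartogs}
If $\operatorname{char}\Bbbk\ne2$, every twisted sheaf of finite type on $P$ is zero.
\end{proposition}

\begin{proof}
By Proposition \ref{free} we may suppose that the sheaf is locally free of rank $r>0$. Choose a three-dimensional subspace $E\subset\R^n$, spanned by vectors of the dual lattice, which projects injectively to each of the first two blocks. Then $E\setminus0\subset\Omega$, and $b$ is non-trivial on the unit sphere of $E$. Restrict to this sphere and set $z^m=1$ for $m\in N\cap E^\perp$. We obtain a twisted locally free sheaf $V$ of rank $r$ on $S^2$, over the convergent series in three variables $x,y,z$.

Trivialize $b$ away from the south pole $(0,0,-1)$, and choose a frame of $V$ near the north pole. Choose also a frame near the south pole, using a trivialization of $b$ there. With respect to the first trivialization, this second frame changes sign around the pole.

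\emph{Step 1: a meromorphic function that changes sign.}
For a short closed rational arc $I$ of the equator, let $A_I$ be the ring of series in $x,y$ on whose support $\langle\xi,m\rangle\to+\infty$ for each $\xi\in I$. If $t$ is a primitive monomial that is positive on $I$, then $A_I$ is the ring of an affinoid annulus $S_I$ over $\Bbbk((t))$.

Cover the equator by finitely many such arcs, with consecutive arcs overlapping in an arc. Take them so short that the union of the meridians through each $I$ can be cut, along loci $|z|=|t|^c$ with $c\in\mathbb Q$, into pieces near which $V$ is free. On the two end pieces use the chosen frames. The transition matrices then define a vector bundle on the rigid space $S_I\times\mathbb P^1$, with frames along $z=0$ and $z=\infty$.

Let $M_I$ be its module of sections with poles of order at most $j$ along these two divisors. Such a section is a compatible tuple of convergent series, so $M_I$ does not depend on $t$ or on the cuts. By Kiehl's proper mapping theorem \cite{Ki}, $M_I$ is a finite $A_I$-module whose formation commutes with passage to a sub-arc. Its generic rank $e$ is therefore independent of $I$. By Riemann--Roch on $\mathbb P^1$, we have $e>0$ for large $j$.

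The Laurent coefficients at $z=0$ of the components of a section are functionals $M_I\to A_I$. They are jointly injective, and so are the coefficients at $z=\infty$. Choose coefficients $\alpha_1,\dots,\alpha_e$ at $0$ which form a basis of the dual of $M_I\otimes\operatorname{Frac}A_I$, and a non-zero coefficient $\beta$ at $\infty$. These conditions hold on all arcs once they hold on one. Write $\beta=\sum f_i\alpha_i$, and choose a non-zero $f=f_i$. This gives elements of the fields $\operatorname{Frac}A_I$ that agree on consecutive overlaps and return to their negatives after one turn around the equator.

\emph{Step 2: this function is rational.}
Along the half-circle from $(0,1)$ through $(1,0)$ to $(0,-1)$, the function $f$ is meromorphic in the variable $y$ on the rigid projective line over $\Bbbk((x))$. Hence $f\in\Bbbk((x))(y)$; see \cite{FP}. Near the direction $(0,1)$ it is a quotient of elements of $\Bbbk[x^{\pm1}]((y))$, so its Laurent coefficients in $y$ lie in $\Bbbk(x)$. A linear recurrence for these coefficients over $\Bbbk((x))$ yields one over $\Bbbk(x)$. Thus $f\in\Bbbk(x,y)$.

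Restriction to a sub-arc is injective, so $f$ equals this same rational function all the way around the equator. Hence $f=-f$, a contradiction.
\end{proof}

\section{The Liouville domains}

\subsection{Geometric setup}

We use the conventions $\omega(\cdot,X_w)=dw$ and
\[
\A(x)=\int_0^1\bigl(-x^*\lambda+w(x)\,dt\bigr)+f_1(x(1))-f_0(x(0))
\]
for a chord from $K_0$ to $K_1$, where $df_i=\lambda|_{K_i}$. Differentials, products and monotone continuation maps do not decrease the action. Lagrangians are slightly perturbed whenever a Floer complex requires it. By the \emph{maximum principle} we mean \cite[Lemma 7.2]{AS}.

Let $\W_2$ denote the wrapped category over $\F_2$ whose objects are all graded exact cylindrical Lagrangians, with no Pin condition. It contains $\W\otimes\F_2$ as a full sub-category. We use the following results of \cite{GPS2}.
\begin{enumerate}[label=(F\arabic*)]
\item (\S8.3) The functor $\imath_U$ is fully faithful.
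\item (Theorem 1.10) If a positive isotopy crosses a Legendrian stop once, transversally, then the cone of its continuation morphism is a linking disk.
\item (Theorem 1.28) Let $X=X_1\cup X_2$ be a union of two Liouville sectors along a hypersurface with neighbourhood $F_0\times T^*[0,1]$, where $F_0$ is Weinstein. Then the homotopy pushout of $\W(X_1)\leftarrow\W(F_0\times T^*[0,1])\to\W(X_2)$ maps fully faithfully to $\W(X)$.
\item (Proposition 1.37) Let $K$ have primitive zero at infinity. Attach to it an exact cobordism in the symplectization, which avoids the stop and has constant primitive on its negative end. The result is isomorphic to $K$ if the cobordism is \emph{thin}, meaning that every object has a positive wrapping disjoint at infinity from the projection of the cobordism.
\end{enumerate}

\subsection{The three domains}

Let $\gamma\in\Gamma$ act on $(\R^n/N)\times\Omega$ by $(q,\xi)\mapsto(\gamma^{-1}q,\gamma\xi)$. This action preserves $\lambda=\langle\xi,dq\rangle$. Let $\widehat B$ be the quotient and $\pi:\widehat B\to P$ the projection, with Lagrangian fibres $T_\xi$. By Section \ref{affine}, $\widehat B$ is the completion of the Liouville domain
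\[
B=\{|s|\le1\},\qquad\partial B=Y_-\sqcup Y_+,\qquad Y_\pm=\{s=\pm1\}.
\]
We grade it by the fibration and use the background class $\pi^*b$. The section $G=\{q=0\}$ is a graded Lagrangian on which $\lambda$ vanishes. It is an object of $\W_2(B)$, but it is not a brane.

Choose a primitive vector $\xi_0\in\Omega$ of the dual lattice with $s(\xi_0)>0$. On the fibres over its ray put $\theta=\langle\xi_0,q\rangle\in\R/\Z$. One of these fibres lies in $Y_+$, and it contains the Legendrian torus
\[
\Lambda=\{\theta=1/2\}.
\]
Let $U$ be the Liouville connected sum \cite{Av} of two copies of $B$ along a small ribbon $D^*\Lambda$. We regard $B$ as the first copy. The cone over $\Lambda$ has zero Maslov class, and $\Lambda$ maps to a point of $S^2$, so the grading and $b$ extend to $U$.

The Liouville flow embeds $\widehat B$ in $\widehat U$. The tori $T_\xi$ are $\pi_1$-injective in $\widehat B$, and also in $\widehat U$ by van Kampen's theorem. So they bound no disks of non-zero area.

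Finally, let $M$ be obtained from $U$ by attaching the Morse--Bott Weinstein handle with core $T^2\times S^2\times D^{n-4}$ along $G\cap Y_-$. The grading and $b$ extend, since $n-4\ge4$. The section $G$ and the core of the handle form a graded Lagrangian
\[
\overline G\cong T^2\times S^2\times\R^{n-4}\subset\widehat M
\]
on which $\lambda$ vanishes.

\begin{lemma}\label{restrict}
In $\W_2(\widehat M\times\mathbb C_{\mathrm{Re}\ge0},\mathfrak c_U)$ we have $\imath_M\overline G\cong\imath_UG$. The same holds with $B$ in place of $U$.
\end{lemma}

\begin{proof}
The hypersurface $M$ at infinity contains the Legendrian $\overline G\cap M$, and both objects lie in the symplectization of a one-jet neighbourhood of it. There the object associated with a domain $\{g\ge0\}\subset\overline G$ is the standard filling of its Legendrian double. This filling has generating family $t(v^3-g_t(x)v)$, $t>0$, where $g_t$ increases from a negative function to $g$.

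Choose $g_t$ to reach a defining function of $G\cap U$ first, and afterwards to change only near $\overline G\setminus U$. This presents $\imath_M\overline G$ as $\imath_UG$ with an exact cobordism attached away from the stop. The projection of the cobordism lies in the union of a Legendrian and a small neighbourhood $O$ of the Legendrian piece $\overline G\cap(M\setminus U)$.

A generic Legendrian misses a slightly lower parallel copy of a slight enlargement of that piece. Fibrewise dilation about this copy is a positive contact isotopy above it. After a non-negative cut-off, it moves the given Legendrian out of $O$. A further small generic positive isotopy shows that the cobordism is thin, and (F4) applies. The proof for $B$ is the same.
\end{proof}

\subsection{The brane $L$}

\begin{lemma}\label{torsion}
Let $G'$ be a graded cylindrical Lagrangian in a Liouville sector $X$, with $\lambda|_{G'}=0$. Suppose that its compactification is $S^2\times Q_1\times D^l$, where $l\ge4$ and $Q_1$ is closed, connected and stably parallelizable. Suppose that $b|_{G'}$ is pulled back from $S^2$. Then some brane $L\subset X$ split-generates $G'$ in $\W_2(X)$.
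\end{lemma}

\begin{proof}
Put $Q_0=S^2\times Q_1$ and $Q=Q_0\times\R^l$. Embed $Q_2=S^3\times Q_1$ in $Q$ using the Hopf map and the inclusion $S^3\subset\R^l$. Let $G^\circ,L^\circ\subset T^*Q$ be the conormal bundles of $Q_0\times0$ and $Q_2$. The manifold $L^\circ$ is stably parallelizable, and $H^2(S^2;\Z/2)$ pulls back to zero on it.

The category $\W_2(T^*Q)$ embeds in modules over chains on the based loop space of $Q_0$. The module of a conormal bundle has the homology of the homotopy fibre of the corresponding inclusion \cite{Ab1,APS,GPS3}. So $G^\circ$ is the unique module of rank one over $\F_2$, and $L^\circ$ has the homology of a circle. By truncation, $L^\circ$ is up to shift the cone of an element of $\Hom^2(G^\circ,G^\circ)=H^2(Q_0;\F_2)$. That element is nilpotent, so $L^\circ$ split-generates $G^\circ$.

We now transplant this relation. Use coordinates $(x,p;y,\sigma)$ on $T^*Q_0\times T^*\R^l$. Both conormals have $\sigma\ne0$ at infinity. The geodesic flow of a product metric preserves this condition and gives cofinal wrappings. Take wrapping sequences with steps so small that each continuation element is the non-zero element of $HF^0\cong H^0$. The full sub-category on $G^\circ$ and $L^\circ$ is the localization of the resulting directed category. Localization commutes with increasing unions. Thus the split-generation relation already holds in the localization of a finite directed sub-category.

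Identify cylindrical Weinstein neighbourhoods of $G^\circ$ and $G'$. The map
\[
(x,p;y,\sigma)\mapsto(x,\epsilon p;\epsilon y,\sigma)
\]
multiplies the Liouville form by $\epsilon$. For small $\epsilon$ it moves the finitely many Lagrangians, and the isotopies between them, well inside this neighbourhood. All polygons then have energy $O(\epsilon)$, and by monotonicity they stay in the neighbourhood. So the finite directed category and its continuation elements are the same in $T^*Q$ and in $X$. Let $L\subset X$ be the image of $L^\circ$. It is graded and relatively Pin, and it split-generates $G'$.
\end{proof}

The brane $L$ of Theorem \ref{main} is obtained by applying this lemma to $\overline G\subset\widehat M$.

\section{Family Floer cohomology}

In this section and the next, $X$ is either $\widehat B$ or $\widehat U$, and coefficients lie in a field $\Bbbk$.

\subsection{An energy estimate}

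Fix $\xi\in P$ and put $T=T_\xi$. Let $\eta$ be the affine coordinate centred at $\xi$, let $\rho=|\eta|$, and let $J_0$ be the flat complex structure with $J_0\partial_\eta=\partial_q$. A Lagrangian is \emph{standard at $\xi$} if, for some $a>0$, it meets $\{\rho\le3a\}$ in finitely many sheets $\{q=q_i\}$. Any brane becomes standard after a compactly supported Hamiltonian isotopy: make it transverse to $T$ and linearize the generating functions of its sheets.

Choose $\chi(\rho)$ equal to $0$ on $[0,a]$, strictly increasing on $[a,2a]$, and equal to $1$ afterwards. Choose $\beta(\rho)$ equal to $1$ on $[0,2a]$ and supported in $[0,3a)$. Define global one-forms
\[
\lambda'=\lambda-(1-\chi)\langle\eta,dq\rangle,\qquad\vartheta=\beta\,dq,
\]
the second with values in $\R^n$. For a chord $x$ between standard Lagrangians $K_0,K_1$ put
\[
p(x)=-\int x^*\lambda'+f_1(x(1))-f_0(x(0)),\qquad m(x)=\int x^*\vartheta .
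\]
For a point of $T\cap K_i$ with a lift $\tilde q\in\R^n$ put $p=f_i-\langle\xi,\tilde q\rangle$ and $m=\tilde q$. For a Floer curve, $\Delta$ denotes the value at the output minus the sum of the values at the inputs. Lifts are continued along the boundary on $T$.

\begin{lemma}\label{cone}
There is $\delta>0$ with the following property. Use Hamiltonians $w(\rho)$ supported in $\{\rho<a\}$, and almost complex structures equal to $J_0$ on $\{a\le\rho\le3a\}$. Then every Floer strip, continuation strip or triangle with boundary on $T,K_0,K_1$ satisfies
\[
\Delta p\ge\delta|\Delta m|.
\]
A non-constant curve with $\Delta p=0$ lies in $\{\rho\le a\}$.
\end{lemma}

\begin{proof}
The form $d\lambda'$ vanishes on $\{\rho\le a\}$ and equals $\omega$ outside $\{\rho\le2a\}$. In between it is $\chi\omega-\rho\chi'\,d\rho\wedge(d\rho\circ J_0)$, which is positive on complex lines. The form $d\vartheta$ is supported in $\{2a\le\rho\le3a\}$. So for small $\delta$ and every unit vector $v$, the form $d\lambda'+\delta\langle v,d\vartheta\rangle$ is non-negative on complex lines. It vanishes wherever the equation is inhomogeneous. By Stokes' theorem its integral is $\Delta p-\delta\langle v,\Delta m\rangle$, which proves the inequality. The last assertion follows from the positivity of $d\lambda'$ outside $\{\rho\le a\}$.
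\end{proof}

\subsection{The Floer sheaf}

For $K$ standard at $\xi$, let $z^m$ act on the lifts of $T\cap K$ by $\tilde q\mapsto\tilde q-m$. By Lemma \ref{cone}, $CF(T,K)$ is then a finite free complex over $\OO_\xi$. To define signs we use the invariant framing of $T$ and a trivialization of $b$ at $\xi$.

\begin{proposition}\label{sheaf}
For a brane $K\subset X$, the groups $HF(T_\xi,K;\OO_\xi)$ are the stalks of a twisted sheaf $\HH_K$ of finite type on $P$.
\end{proposition}

\begin{proof}
This is Fukaya's trick \cite{Fu,Ab2}, which we need only on cohomology.

First consider continuation strips between two standard representatives of $K$ at $\xi$. We allow tame almost complex structures, a compactly supported Hamiltonian motion of $K$, and any inhomogeneous term compactly supported in the strip and in $X$. Then $\int u^*\omega=\Delta p+O(1)$, so the energy satisfies $E\le C(\Delta p+C)$.

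Take $\vartheta$ supported where both representatives are standard. Take a function $\tau$ on the strip which equals $1$ near the ends and on the $T$-boundary, and which vanishes on the part of the other boundary where $K$ moves. Integrating $d(\tau u^*\vartheta)$ gives $|\Delta m|\le C(E+1)$. Therefore differentials, continuation maps and homotopies between them all have entries in $\OO_\xi$. The stalk is thus well defined up to canonical isomorphism.

For $\xi'$ near $\xi$, the diffeomorphisms
\[
\psi_\tau(q,\eta)=\bigl(q,\eta+\tau\beta(\rho)(\xi'-\xi)\bigr),\qquad0\le\tau\le1,
\]
preserve the standard Lagrangians, and $\psi_1(T_\xi)=T_{\xi'}$. They carry the given almost complex structures to tame ones. Hence the matrix of the differential at $\xi$ also computes the stalk at $\xi'$. Likewise $u\mapsto\psi_\tau(u)$, with $\tau$ the function above, carries continuation strips at $\xi$ bijectively to solutions of an allowed continuation equation at $\xi'$. So the matrix of a continuation map at $\xi$ induces the canonical isomorphism at all nearby points, and the local presentations glue.

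Finally, twisting the relative Pin structure of $T_\xi$ by a constant $\Z/2$-torsor tensors every orientation line with the associated sign line \cite[\S11]{Se}, \cite[\S5.3]{GPS3}. This is the required dependence on the trivialization of $b$.
\end{proof}

\section{Vanishing of the Floer sheaf}

\subsection{Spectral invariants}

Let $K\subset X$ be a connected brane and $w$ a Hamiltonian that is constant at infinity. Using an arbitrarily small positive perturbation at infinity, we have $HF(K,K;w)\cong H^*(K)$. Let $c_K(w)$ be the supremum of those $c$ for which the unit has a representative of action at least $c$.

We use the standard properties of this number (see for instance \cite{Go}). It is monotone and $1$-Lipschitz in $w$, and it commutes with adding constants. For Poisson commuting Hamiltonians, $c_K(w+w')\ge c_K(w)+c_K(w')$. If we compute it from a fixed pair $K_0,K_1$, where $K_1$ is a compactly supported Hamiltonian deformation of $K$ and $K_0$ is a small positive push-off of $K_1$, it changes by a bounded amount. The bound is uniform over all $w$ supported in a fixed compact set.

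\begin{theorem}\label{vanish}
For every connected brane $K\subset X$ and every field, $\HH_K=0$. For every compact $S\subset P$, the function $c_K$ is bounded below on Hamiltonians supported in $\pi^{-1}(S)$.
\end{theorem}

\subsection{Wells around an acyclic fibre}

\begin{proposition}\label{bounded}
If $\HH_K$ vanishes on a compact set $S\subset P$, then $c_K$ is bounded below on Hamiltonians supported in $\pi^{-1}(S)$.
\end{proposition}

\begin{proof}
It suffices to prove the following for each $\xi\in S$. There is a neighbourhood $D$ of $\xi$ such that, for arbitrarily large $H$, some function $w\le0$ on $P$ satisfies $w\le-H/2$ on $D$, with $c_K(w\circ\pi)$ bounded below independently of $H$. Indeed, finitely many such neighbourhoods cover $S$, and functions on $P$ commute. Adding the functions and using monotonicity then gives the proposition.

\emph{Step 1: the well.}
Choose $K_0,K_1$ as above, transverse, standard at $\xi$ and disjoint over $\{\rho\le3a\}$. Define $CF(T,K_0)$ using $J_0$ on all of $\{\rho\le3a\}$. Transversality can be achieved outside this set, which every non-constant strip leaves. The complex is acyclic and free over $\OO_\xi$, so it has a contraction $\mathfrak h$. After decreasing $\delta$, the entries of $\mathfrak h$ satisfy $\Delta p\ge\delta|\Delta m|-C_1$ for some $C_1>0$. Choose $C_0>0$ with $p\ge-C_0$ on $K_0\cap K_1$, and put $C=C_0+C_1$.

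Fix $\epsilon<\min(a,\delta)$. Let $w(\rho)$ have value $-H$ at $0$ and be quadratic near $0$. Let it be strictly convex on $[0,\epsilon')$, linear of generic slope $\kappa$ on $[\epsilon',\epsilon-\epsilon']$, strictly concave on $(\epsilon-\epsilon',\epsilon)$, and zero afterwards. Take $\epsilon'\le\min(\epsilon/10,1/\kappa)$. Then $\kappa\ge H/\epsilon$, and $w\le-H/2$ on $D=\{\rho<\epsilon/3\}$.

Besides the points of $K_0\cap K_1$, the complex $CF(K_0,K_1;w)$ has generators indexed by \emph{triples}. A triple consists of a sheet of $K_0$, a sheet of $K_1$, and a displacement $m\in\R^n$ from the first to the second. Each triple with $|m|<\kappa$ gives one \emph{inner} chord in the convex region and one \emph{outer} chord in the concave region. Their actions are $p-\rho|m|+w(\rho)$, so
\begin{equation}\label{actions}
|\A-(p-H)|\le1\ \text{ for inner chords},\qquad\A\ge p-\epsilon|m|-1\ \text{ for outer chords}.
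\end{equation}

\emph{Step 2: comparison with the fibre.}
The triangle product gives a chain map
\[
\Phi:CF(K_0,K_1;w)\to\Hom_{\OO_\xi}\bigl(CF(T,K_0),CF(T,K_1;w)\bigr).
\]
Here $X_w$ vanishes on $T$, so $CF(T,K_1;w)$ is generated by $T\cap K_1$, with action $p-H$. Elements of the target of $\Phi$ are formal sums of triples. A triple has the same $p$ and $m$ as its chords.

For an inner chord $x$, we claim that $\Phi(x)$ is $\pm$ its own triple, plus triples of larger $p$. Take the almost complex structures to equal $J_0$ near $\{\rho=\epsilon/2\}$ as well. By Lemma \ref{cone} we need only consider triangles with $\Delta p=0$, and these lie in $\{\rho\le a\}$. The maximum principle for $\langle\eta,dq\rangle$ confines them to $\{\rho\le\epsilon/2\}$. They are therefore the half-disks in $T^*T$ that define Abouzaid's map from the wrapped complex of two cotangent fibres to chains on the path space of $T$. That map is a quasi-isomorphism preserving homotopy classes \cite{Ab1}. Each class contains one chord, so the count is $\pm1$, as claimed.

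\emph{Step 3: truncation.}
Let $\mathcal S$ and $\mathcal E$ be the parts of the source and target of $\Phi$ where $p\ge\delta|m|-C$. By Lemma \ref{cone} they are sub-complexes, and $\Phi(\mathcal S)\subset\mathcal E$. Put $p_0=H-C-3$, and define sub-complexes
\[
\mathcal S'=\mathcal S^{\A\ge-C-1}+\mathcal S^{p>p_0},\qquad\mathcal E'=\mathcal E^{p>p_0}.
\]
If $\A(x)\ge-C-1$, every triple in $\Phi(x)$ has $p-H\ge-C-1$. Hence $\Phi(\mathcal S')\subset\mathcal E'$.

By \eqref{actions} and $\epsilon<\delta$, every generator of $\mathcal S$ other than an inner chord has action at least $-C-1$. Consequently $\mathcal S'$ has action at least $-C-4$, and $\mathcal S/\mathcal S'$ has as a basis the inner chords with
\[
\delta|m|-C\le p\le p_0.
\]
Every triple in this range has $|m|<H/\delta<\kappa$, so it comes from an inner chord. There are finitely many such triples. By Step 2, the map $\mathcal S/\mathcal S'\to\mathcal E/\mathcal E'$ is an isomorphism.

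Continuation from $w=0$ represents the unit by a cocycle $u$ supported in $p\ge\delta|m|-C_0$. The cocycle $\Phi(u)$ is the differential of $\pm\Phi(u)\mathfrak h$, which lies in $\mathcal E$. So $u$ is exact in $\mathcal S/\mathcal S'$. The unit therefore has a representative in $\mathcal S'$, of action at least $-C-4$.
\end{proof}

\subsection{Branes with two ends}

Write $\partial_\infty X=Y_-\sqcup Y'$, and let $r$ be the radial coordinate for a generic contact form $\alpha$. Suppose that $K$ is cylindrical for $r\ge R$.

\begin{proposition}\label{ends}
If the connected brane $K$ meets both $Y_-$ and $Y'$ at infinity, then $c_K$ is unbounded below on Hamiltonians supported in $Y_-\times[R,4R]$.
\end{proposition}

\begin{proof}
Take $K_1=K$ and a generic small push-off $K_0$. A chord of a radial Hamiltonian $w$ has signed Reeb length $\ell=w'(r)$. Choose $\tau>0$ so that the short chords created by the push-off have lengths in $(-\tau,0)$, and no other chord has length in $[-\tau,0]$.

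Let $w_H(r)$ be supported in $[R,4R]$, with $w_H(2R)=-H$. Let it have slope $-\tau$ near $2R$, be convex on $[2R,3R]$, have constant generic positive slope near $3R$, and be concave on $[3R,4R]$. Let $w$ equal $w_H$ on the end $Y_-$ and $w_1$ on the ends $Y'$. The latter part is bounded, so it suffices to show that $c_K(w)\to-\infty$. Use almost complex structures of contact type on the ends.

Suppose $w$ has constant slope $\kappa$ near $r_0$ on some union of ends. On those ends put $\nu=\chi(r)\alpha$, where $\chi$ rises from $0$ to $1$ within that linear region. Then $d\nu$ is non-negative on complex lines, and $d\nu(\cdot,X_w)=\kappa\,d\chi$. So the differential does not decrease $\int(-x^*\nu+\kappa\chi\,dt)$. This quantity equals $\kappa-\ell$ for generators beyond $r_0$ and $0$ for all others.

Taking $r_0=2R$ and $r_0=3R$, we obtain three sub-complexes:
\begin{itemize}
\item $I_-$, spanned by the generators outside $Y_-\times[2R,\infty)$;
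\item $I'$, spanned by the generators outside $Y'\times[2R,\infty)$;
\item $O\subset I'$, spanned by the generators in $Y_-\times[3R,\infty)$.
\end{itemize}
By the maximum principle, $I_-$ is the Floer complex of a Hamiltonian with slope $-\tau$ at $Y_-$ and slope $0$ at $Y'$. It computes $H^*(K,\partial_\infty K\cap Y_-)$. Similarly $I'$ computes $H^*(K,\partial_\infty K\cap Y')$. By hypothesis, both vanish in degree zero.

By convexity, the generators in $Y_-\times[2R,3R]$ have action at most $-H+C$, with $C$ independent of $H$. A degree zero cocycle of larger action lies in $I_-\oplus O$. It is thus a sum of cocycles in $I_-$ and $I'$, and so it is exact. The unit is not exact, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vanish}]
Over $\mathbb Q$ we have $\HH_K=0$, by Propositions \ref{sheaf} and \ref{hartogs}. Propositions \ref{bounded} and \ref{ends} then show that $K$ misses either $Y_-$ or $Y'$ at infinity.

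In the first case $K$ is disjoint from the fibres with $s\ll0$. In the second, choose a fibre in $Y_+$ that avoids the attaching region near $\Lambda$. Its images under the Liouville flow escape to $Y'$, so they are eventually disjoint from $K$. In either case $\HH_K$ has a zero stalk over every field. Since $P$ is connected, Proposition \ref{free} gives $\HH_K=0$. The remaining assertion is Proposition \ref{bounded}.
\end{proof}

\section{Non-representability}

\subsection{A sequence of sections}

We now work over $\F_2$. Let $\W_0=\W(U)\otimes\F_2\subset\W_2(U)$.

Choose $m_0\in N$ with $\langle\xi_0,m_0\rangle=1$. Choose a positive function $h_0$ on $\{s\ne0\}\subset P$ with $Zh_0=h_0$, equal to $\langle\xi,m_0\rangle$ on a neighbourhood of the ray through $\xi_0$. We may assume that the attaching region lies over this neighbourhood. Let $\zeta(s)$ vanish near $0$, be non-decreasing in $|s|$, and equal $1$ for $|s|\ge1/2$. Put $h=\zeta h_0$ and
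\[
G_k=\{q=-k\,dh\},\qquad k=0,1,2,\dots
\]
Thus $G_0=G$, and $G_k$ has primitive $k(h-Zh)\le0$.

Each $G_k$ avoids the attaching region. It therefore defines objects of $\W_2(\widehat B,\Lambda)$ and of $\W_2(U)$, which correspond under the sector inclusion. The flow of $h$ is a positive isotopy from $G_{k+1}$ to $G_k$ that crosses $\Lambda$ once, transversally. We obtain morphisms
\[
G_0\to G_1\to G_2\to\cdots,
\]
whose composites we denote by $e_k:G\to G_k$. Linking disks are branes, so by (F2) the cone of $e_k$ lies in $\Tw\W_0$.

\begin{lemma}\label{die}
For every $K\in\Perf\W_0$ we have $\varinjlim_k\Hom^*_{\W_2(U)}(K,G_k)=0$.
\end{lemma}

\begin{proof}
The condition is preserved by cones and summands, so let $K$ be a connected brane. After wrapping $K$, a given class is represented by some $x\in HF(K,G_l)$.

For $k>l$ let $H_k=(k-l)\min_{\operatorname{supp}\zeta}h_0$ and $w=H_k\zeta$. Extend $w$ to $\widehat U$ by the constant $H_k$ outside $B$. On $\widehat B$ we have $w\le(k-l)h$, so the morphism $G_l\to G_k$ factors as
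\[
G_l\to\phi_w^{-1}G_l\to G_k,
\]
where the second morphism has non-negative action. These three Lagrangians are conical outside $B$. By the maximum principle, the factorization holds in $\widehat U$ too.

The first morphism acts on $x$ as multiplication by the unit of $HF(K,K;w)$. By Theorem \ref{vanish}, $c_K(w)\ge H_k-C$ with $C$ independent of $k$. So the image of $x$ in $HF(K,G_k)$ has representatives whose action tends to $+\infty$ with $k$. The primitive of $G_k$ is non-positive, so the generators of $CF(K,G_k)$ have action bounded above independently of $k$. Hence the image vanishes for large $k$.
\end{proof}

\subsection{The sequence does not stabilize}

\begin{lemma}\label{noretract}
There is no morphism $g:G_{k+1}\to G_k$ in $\W_2(U)$ with $ge_{k+1}=e_k$.
\end{lemma}

\begin{proof}
We first reduce to $\W_2(\widehat B,\Lambda)$. The manifold $\widehat U$ is the union of two copies of the sector associated with $(\widehat B,\Lambda)$. They are exchanged by an involution, which acts on the neck $T^*(\Lambda\times[0,1])$ by reflecting the interval.

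The category of the neck is generated by a cotangent fibre, whose endomorphism algebra is $\F_2[\pi_1\Lambda]$ in degree zero. The reflection preserves the middle fibre up to shift, and it preserves homotopy classes of chords. It therefore acts as a shift of the identity functor. After absorbing this shift, the involution defines a retraction of the homotopy pushout onto $\Tw\W_2(\widehat B,\Lambda)$. By (F3), the morphism $g$ and the relation $ge_{k+1}=e_k$ lift to the pushout. Applying the retraction, we obtain them in $\W_2(\widehat B,\Lambda)$.

There $g$ is represented by a class $\tilde g\in HF(G^w,G_k)$, where $G^w$ is obtained from $G_{k+1}$ by an isotopy avoiding $\Lambda$ at infinity. Consider $HF(T_{t\xi_0},-)$ over the Novikov field of the cyclic cover on which $\theta$ is real-valued. A generator has action $f-t\theta$, where $f$ is the primitive of the second Lagrangian. Since $T_{t\xi_0}$ is compact, this functor sends continuation morphisms to the isomorphisms induced by the isotopies.

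Transport the generator $\theta=0$ of $HF(T_{t\xi_0},G)$ along the isotopies, and let $\gamma_t$ be its spectral number. For large $t$ we have
\[
\gamma_t(G_k)=tk,\qquad\gamma_t(G_{k+1})=t(k+1).
\]
During the isotopy from $G_{k+1}$ to $G^w$, the primitives are uniformly bounded. For large $t$, the values of $\theta$ at intersection points with $T_{t\xi_0}$ stay a definite distance from $\frac12+\Z$. The number $\gamma_t$ varies continuously and belongs to the action spectrum, so $\gamma_t/t$ cannot cross $\frac12+\Z$. Hence $\gamma_t(G^w)>t(k+\frac12)$.

The relation $ge_{k+1}=e_k$ says that $\tilde g$ sends the transported class for $G^w$ to the one for $G_k$. The action of $\tilde g$ does not depend on $t$. Therefore $tk\ge t(k+\frac12)-C$ for all large $t$, which is impossible.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\mathcal V(-,L)$ is perfect. Its reduction modulo $2$ is then perfect over $\W_0$. By Lemmas \ref{torsion} and \ref{restrict}, $\imath_ML$ split-generates $\imath_UG$. By (F1), the $\W_0$-module $\hom_{\W_2(U)}(-,G)$ is therefore perfect. So there are $R\in\Perf\W_0$ and a morphism $\varepsilon:R\to G$ through which every morphism from $\Perf\W_0$ to $G$ factors.

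By Lemma \ref{die}, $e_k\varepsilon=0$ for some $k$. Form an exact triangle
\[
K\to G\xrightarrow{e_{k+1}}G_{k+1}.
\]
Since $K\in\Tw\W_0$, the first morphism factors through $\varepsilon$, and so $e_k$ annihilates it. Hence $e_k$ factors through $e_{k+1}$. This contradicts Lemma \ref{noretract}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
For (i), let $K\subset\widehat B$ be a connected brane, cylindrical for $r\ge R$. Let $w\ge0$ be a radial function vanishing for $r\le2R$ and equal to $H$ for $r\ge3R$. Over any field, Theorem \ref{vanish} gives $c_K(w)\ge H-C$.

Continue to a convex radial Hamiltonian which dominates $w$, vanishes for $r\le R$, and is linear at infinity. Its chords have action bounded above independently of $H$. So the unit of $HW(K,K)$ vanishes. The integral wrapped complex consists of free abelian groups and is acyclic over $\mathbb Q$ and every $\F_p$. It is therefore acyclic.

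The object $G\in\W_2(B)$ is non-zero, since it meets each $T_\xi$ transversally in one point. Part (ii) now follows from Lemmas \ref{torsion} and \ref{restrict} and from (F1).

For (iii), the product of $G$ with a cotangent fibre is non-zero in $\W_2(\widehat B\times T^*D^3)$, because the K\"unneth functor is fully faithful \cite[Theorem 1.5]{GPS2}. Lemma \ref{torsion} applies to it with $Q_1=T^2\times S^{n-5}$ and $l=4$. It is therefore split-generated by a brane, and that brane is non-zero.
\end{proof}

\end{document}
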